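\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{\textbf{Groups of homotopy equivalences with no compact realization.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.} Whyte's homotopy Nielsen realization problem asks whether a group of simple homotopy equivalences of a compact polyhedron can be made to act on some compact space of the same homotopy type. We answer it negatively, for groups which do act on a noncompact such space. The group can be $\Z^2$, and the polyhedron can be the product of a graph and a circle, or any oriented circle bundle over a closed oriented hyperbolic surface. We also give necessary and sufficient conditions for realization in two families: for pairs of commuting classes on the product of a surface and a circle (up to finite index), and for symmetries of mapping tori.

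\section{Introduction}

By a theorem of S. Kerckhoff \cite{Ke}, finite groups of mapping classes of a closed surface can be realized by homeomorphisms. V. Markovic \cite{Ma} proved that in large genus the whole mapping class group cannot. A failure of this kind might be an accident of the chosen space, and one can try to repair it by changing the space within its homotopy type.

Let $X$ be a compact connected polyhedron, and let $\E(X)$ be the group of homotopy classes of its self homotopy equivalences. A {\it realization} of a subgroup $G<\E(X)$, or of a homomorphism $G\to\E(X)$, consists of an action of $G$ by homeomorphisms on a space $Y$ and a homotopy equivalence $u:Y\to X$ such that $u\circ g\simeq g\circ u$ for each $g\in G$. We call it {\it compact} if $Y$ is compact. We require nothing else of $Y$; it need not be finite dimensional, metrizable or locally contractible.

The {\it homotopy Nielsen realization problem}, posed by K. Whyte in M. Kapovich's list \cite{Ka}, asks whether every group of simple homotopy equivalences of $X$ has a compact realization. Two classical results delimit this problem. First, if $A$ is a simple homotopy equivalence of $X$ and $Q$ is the Hilbert cube, then $A\times{\rm id}$ is homotopic to a homeomorphism of $X\times Q$ (J. West \cite{We}; see also \cite{Ch}). So the answer is positive for free groups. Second, G. Cooke \cite{Co} found homotopy theoretic obstructions to the existence of any realization, compact or not. What remains is to decide whether compactness is a further restriction. We show that it is, already for $\Z^2$.

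\begin{thm}\label{Thm1}
Let $X$ be the product of a circle with a wedge of at least three circles, or an oriented circle bundle over a closed oriented surface of genus at least $2$. Then $\E(X)$ contains a group $G\cong\Z^2$ of simple homotopy equivalences which has a realization on a CW complex, but no finite index subgroup of which has a compact realization.
\end{thm}

For the circle bundles, $\E(X)$ is the mapping class group of $X$ \cite{Wa}. The realization of mapping classes on these manifolds themselves has been studied by A. al Beaini, L. Chen and B. Tshishiku \cite{CT,BCT}, who show for many Euler numbers that the mapping class group of the base does not lift to ${\rm Homeo}(X)$. Theorem \ref{Thm1} implies that, for every Euler number, the map ${\rm Homeo}(X)\to\E(X)$ has no section over any subgroup of finite index.

For the trivial bundle we can say exactly when the phenomenon occurs. Let $\Sigma$ be a closed oriented surface of genus at least $2$. A class $\psi\in H^1(\Sigma;\Z)$, represented by a map $a:\Sigma\to S^1=\R/\Z$, determines the {\it vertical twist} $A_\psi(x,\theta)=(x,\theta+a(x))$ of $\Sigma\times S^1$.

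\begin{thm}\label{Thm2}
Let $\psi\ne0$, and let $b$ be an orientation preserving mapping class of $\Sigma$ of infinite order with $b^*\psi=\psi$. For the group $G\cong\Z^2$ generated in $\E(\Sigma\times S^1)$ by $A_\psi$ and $b\times{\rm id}$, the following are equivalent:
\begin{itemize}
\item[(1)] some finite index subgroup of $G$ has a compact realization;
\item[(2)] some finite index subgroup of $G$ is realized by diffeomorphisms of $\Sigma\times S^1$;
\item[(3)] some positive power of $b$ is represented by a diffeomorphism which preserves a smooth map $\Sigma\to S^1$ in the class $\psi$.
\end{itemize}
\end{thm}

The fundamental groups above have infinite center, but this is not essential. Consider a central extension $1\to\langle z\rangle\to\wh G\to G\to1$ with $z$ of infinite order, and let $\wh G$ act by PL homeomorphisms, with a fixed point, on a compact connected polyhedron $V$. Then $\wh G$ acts on the mapping torus $X$ of $z$. Since $z$ acts on $X$ by a map homotopic to the identity, we get a homomorphism $G\to\E(X)$. A class in $H^2(G;\R)$ is {\it weakly bounded} (see \cite{Ge,NR,FS}) if it contains a cocycle $c$ such that $\sup_{g'}|c(g,g')|<\infty$ for each $g\in G$.

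\begin{thm}\label{Thm3}
In this situation, suppose that $\pi_1X$ has trivial center. Then $G\to\E(X)$ has a compact realization if and only if the real Euler class of the extension is weakly bounded.
\end{thm}

If $X$ is aspherical and $\pi_1X$ has trivial center, every subgroup of $\E(X)$ has a realization on a CW complex. In the next statement, therefore, compactness is again the only obstacle.

\begin{cor}\label{Cor4}
Every polycyclic group $G$ with $H^2(G;\R)\ne0$ is isomorphic to a group of simple homotopy equivalences, with no compact realization, of a compact aspherical polyhedron whose fundamental group has trivial center. In particular, for a finitely generated torsion-free nilpotent group $G$, Whyte's problem has a positive answer for all $X$ if and only if $G$ is cyclic.
\end{cor}

\bigskip
Section 2 contains the one consequence of compactness that we need. In Section 3 we derive from it an estimate for commuting maps, and turn this estimate into an obstruction depending only on homotopy classes. The obstruction is computed in Section 4, which proves Theorem \ref{Thm1}, and in Section 5, which proves Theorem \ref{Thm2}. Section 6, which depends only on Section 2, deals with Theorem \ref{Thm3} and Corollary \ref{Cor4}.

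\section{Lifting maps of compact spaces.}

Let $\wt X$ be the universal cover of $X$, with deck group $\pi$. If $A$ is a self homotopy equivalence of $X$ and $\alpha$ is any automorphism of $\pi$ in the outer class determined by $A$, then $A$ has a lift $\wt A$ with $\wt A(\gamma x)=\alpha(\gamma)\wt A(x)$. Maps satisfying this identity will be called {\it $\alpha$-equivariant}.

In this section and the next, $Y$ is a compact path connected space and $u:Y\to X$ is a map which is surjective on fundamental groups. A compact realization provides such a pair $(Y,u)$. Let $\wt Y\subset Y\times\wt X$ be the pullback of the covering $\wt X\to X$, and let $\wt u:\wt Y\to\wt X$ be the projection. By the assumption on $u$, the space $\wt Y$ is path connected. Hence any two continuous lifts to $\wt Y$ of one map $Y\to Y$ differ by an element of $\pi$.\\

\noindent{\bf A coarse coordinate.} Fix a relatively compact set $D\subset\wt X$ containing exactly one point of each $\pi$-orbit. Define a (discontinuous) function $\kappa:\wt Y\to\pi$ by $\wt u(y)\in\kappa(y)D$. It satisfies $\kappa(\gamma y)=\gamma\kappa(y)$.

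\begin{lem}\label{lift}
Let $f:Y\to Y$ be a continuous map with $u\circ f\simeq A\circ u$. Then $f$ has a continuous $\alpha$-equivariant lift $\wt f:\wt Y\to\wt Y$, and the function
$$y\mapsto \alpha(\kappa(y))^{-1}\kappa(\wt f y)$$
takes only finitely many values.
\end{lem}

\begin{proof}
Lift a homotopy from $A\circ u$ to $u\circ f$ to a homotopy of maps $\wt Y\to\wt X$ starting at $\wt A\circ\wt u$. By uniqueness of lifts, it consists of $\alpha$-equivariant maps. Its final map, together with $f$, defines $\wt f$.

The function in the statement is $\pi$-invariant, so it suffices to consider it on $\wt u^{-1}(D)$, where it equals $\kappa(\wt f y)$. The set $\wt u^{-1}(\overline D)$ is closed in $Y\times\overline D$, hence compact. Its image under $\wt u\circ\wt f$ is then compact, and meets only finitely many translates of $D$.
\end{proof}

\section{An obstruction for commuting maps.}

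A {\it homogeneous quasimorphism} is a function $\tau:\pi\to\R$ such that $|\tau(\gamma\gamma')-\tau(\gamma)-\tau(\gamma')|$ is bounded and $\tau(\gamma^n)=n\tau(\gamma)$. Such a function is conjugation invariant, and is additive on commuting pairs \cite[Chapter 2]{Ca}. Except in the case of nontrivial circle bundles, our $\tau$ will be a homomorphism.

We say that $A,B\in\E(X)$ form a {\it sheared pair} with respect to an epimorphism $\psi:\pi\to\Z$ if they induce commuting automorphisms $\alpha,\beta$ of $\pi$ which fix the center pointwise, and if for some homogeneous quasimorphism $\tau$ we have
$$
\psi\circ\alpha=\psi\circ\beta=\psi,\qquad \tau\circ\alpha=\tau+\psi,\qquad \tau\circ\beta=\tau. \leqno{(3.0)}
$$
The middle equality shows that $\psi$ vanishes on the center. For $N\ge1$, the pair $A^N,B^N$ is also sheared, with $\tau/N$ in place of $\tau$.

\subsection{All orbits drift at the same speed.}

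\begin{prop}\label{drift}
Let $A,B$ be a sheared pair. Let $f,g:Y\to Y$ be commuting continuous maps with $u\circ f\simeq A\circ u$ and $u\circ g\simeq B\circ u$, and let $\wt g$ be a $\beta$-equivariant lift of $g$. Put $\Psi=\psi\circ\kappa$. Then there are constants $\rho$ and $C$ such that
$$|\Psi(\wt g^{\,n}y)-\Psi(y)-n\rho|\le C\sqrt n\qquad\hbox{for all $y\in\wt Y$ and $n\ge1$.}$$
\end{prop}

\begin{proof}
Let $\wt f$ be an $\alpha$-equivariant lift of $f$. Since $f$ and $g$ commute, $\wt f\wt g=w\,\wt g\wt f$ for some $w\in\pi$. Both $\wt f\wt g$ and $\wt g\wt f$ are $\alpha\beta$-equivariant, so $w$ lies in the center $Z$ of $\pi$. The maps $\wt f,\wt g$ commute with $Z$, and hence descend to commuting maps of $Z\backslash\wt Y$. In this proof we denote these again by $f,g$.

Put $T=\tau\circ\kappa$ and $\rho=\tau(w)$, and consider the functions
$$
p=\Psi\circ\wt g-\Psi,\qquad q=T\circ\wt f-T-\Psi,\qquad r=T\circ\wt g-T,\qquad s=\Psi\circ\wt f-\Psi.
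$$
By Lemma \ref{lift} and (3.0), their absolute values are bounded by some $K$. For $z\in Z$ we have $T(zy)=T(y)+\tau(z)$ and $\Psi(zy)=\Psi(y)$, so all four functions descend to $Z\backslash\wt Y$. Directly from the definitions,
\begin{align*}
T\circ\wt f\wt g&=T+r+\Psi+p+q\circ g, & \Psi\circ\wt f\wt g&=\Psi+p+s\circ g,\\
T\circ\wt g\wt f&=T+\Psi+q+r\circ f, & \Psi\circ\wt g\wt f&=\Psi+s+p\circ f.
\end{align*}
The two expressions on the left differ by $\tau(w)=\rho$, and the two on the right by $\psi(w)=0$. Thus
$$
p-\rho=(r\circ f-r)-(q\circ g-q),\qquad p\circ f-p=s\circ g-s. \leqno{(3.1.1)}
$$

The quantity to be estimated is $P_n=\sum_{j=0}^{n-1}(p-\rho)\circ g^j$. Let also $R_n=\sum_{j=0}^{n-1}r\circ g^j$, so that $|R_n|\le nK$. Summing (3.1.1) along an orbit of $g$, we get
$$
|P_n-(R_n\circ f-R_n)|\le2K,\qquad |P_n\circ f-P_n|\le2K.
$$
Now average over $m$ consecutive points of an orbit of $f$. The two inequalities give, respectively,
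$$
\Big|\frac1m\sum_{i=0}^{m-1}P_n\circ f^i\Big|\le 2K+\frac{2nK}m,\qquad
\Big|P_n-\frac1m\sum_{i=0}^{m-1}P_n\circ f^i\Big|\le K(m-1).
$$
For $m=\lceil\sqrt n\,\rceil$ we obtain $|P_n|\le5K\sqrt n$.
\end{proof}

\subsection{Speeds forced by a homotopy class.}

Let $B\in\E(X)$ preserve an epimorphism $\psi:\pi\to\Z$. Let $\wh X=\ker\psi\backslash\wt X$ be the corresponding infinite cyclic cover, and let $t$ be its deck transformation corresponding to $1\in\Z$. Choose a {\it height} function, that is, a continuous $H:\wh X\to\R$ with $H\circ t=H+1$. Fix a lift $\wh B:\wh X\to\wh X$ of $B$; it commutes with $t$.

We call a map $F:\wh X\to\wh X$ {\it anchored} if there are a loop $\ell$ and a compact set $L$ in $\wh X$ such that, for all $n\ge0$, every loop freely homotopic to $F^n\ell$ meets $L$. We call $k/m$ an {\it essential speed} of $\wh B$ if $t^{-k}\wh B^m$ is anchored, where $k\in\Z$ and $m\ge1$.

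A change of the lift shifts all essential speeds by one and the same integer, so their number depends only on $B$ and $\psi$. Positive powers of an anchored map are anchored. Hence, if $\sigma$ is an essential speed of $\wh B$, then $N\sigma$ is an essential speed of $\wh B^N$.

\begin{cor}\label{obstruction}
Let $A,B$ be a sheared pair. If $B$ has two distinct essential speeds, then no finite index subgroup of $\langle A,B\rangle$ has a compact realization.
\end{cor}

\begin{proof}
Such a subgroup contains $A^N$ and $B^N$ for some $N\ge1$, and these powers satisfy the same assumptions. So it is enough to show that, in the setting of Proposition \ref{drift}, every essential speed equals $\rho$. Here we take $\wh B$ to be induced by a $\beta$-equivariant lift of $B$.

Let $t^{-k}\wh B^m$ be anchored, with loop $\ell$ and compact set $L$. The loop $\ell$ represents the conjugacy class in $\ker\psi$ of some element $\gamma$. Choose a path $c$ in $\wt Y$ from a point $y$ to $\gamma y$. The path $\wt u\,\wt g^{\,mn}c$ joins some point $x$ to $\beta^{mn}(\gamma)x$, so it projects to a loop $\ell_n$ in $\wh X$ freely homotopic to $\wh B^{mn}\ell$.

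The pullback of $H$ to $\wt Y$ differs from $\Psi$ by a bounded function. By Proposition \ref{drift}, the height is therefore $mn\rho+O(\sqrt n)$ along all of $\ell_n$. Thus the loop $t^{-kn}\ell_n$ lies at height $n(m\rho-k)+O(\sqrt n)$. It is homotopic to $(t^{-k}\wh B^m)^n\ell$, so it meets $L$ for every $n$. Hence $m\rho=k$.
\end{proof}

\begin{remark}
The speeds above are a form of rotation numbers, whose use in such questions is not new. L. Chen and V. Markovic \cite{CM} use rotation numbers to obstruct realizations on surfaces. \'S. Gal and J. K\k{e}dra \cite{GK} use two different rotation numbers, with respect to a cohomology class, to show that a homeomorphism of a compact space is undistorted. The additional point here is that the shear $\tau\mapsto\tau+\psi$ forces all rotation numbers of a commuting map to agree.
\end{remark}

\section{The proof of Theorem \ref{Thm1}.}

In all cases $X$ is an oriented circle bundle over a base $S$, which is a wedge of circles or a closed surface. We first find a self equivalence of $S$ with two essential speeds, and then lift it to a member of a sheared pair on $X$.

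\subsection{Two essential speeds on the base.}

\noindent{\bf Wedges of circles.} Let $c,x,y$ be three of the circles of $S$. Let $\psi$ take the value $1$ on $c$ and $0$ on the other circles. Let $b$ map $y$ to $cyc^{-1}$ and fix the other circles. It preserves $\psi$ and has infinite order in ${\rm Out}(\pi_1S)$.

The cover $\wh S$ is a line with loops $x_i,y_i,\dots$ attached at each integer $i$. The lift $\wh b$ which fixes the line fixes $x_0$, and maps $y_0$ to a loop freely homotopic to $y_1=ty_0$. For homological reasons, every loop homotopic to $x_0$ meets $x_0$, and likewise for $y_0$. So $0$ and $1$ are essential speeds.\\

\noindent{\bf Surfaces.} Let $S=\Sigma$, with a hyperbolic metric, and let $\psi:\pi_1\Sigma\to\Z$ be an epimorphism. Every lift to $\mathbb H^2$ of a homeomorphism of $\Sigma$ extends to the circle at infinity. The following criterion will also be used in Section 5.

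\begin{lem}\label{fourpoints}
Let $\varphi$ be an orientation preserving homeomorphism of $\Sigma$ which preserves $\psi$. If a lift $\wt\varphi$ has at least four fixed points on the circle at infinity, then the induced map of $\wh\Sigma$ is anchored.
\end{lem}

\begin{proof}
Four fixed points cut the circle into four invariant open arcs. Let $I,J$ be two of them with disjoint closures. Since $\ker\psi$ is a nontrivial normal subgroup, its limit set is the whole circle, and so the pairs of endpoints of its axes are dense among all pairs of points. Choose $\gamma\in\ker\psi$ whose axis joins $I$ to $J$. The axes of all the elements $\wt\varphi^n\gamma\wt\varphi^{-n}$ also join $I$ to $J$, and hence meet one compact subset of $\mathbb H^2$. The corresponding closed geodesics in $\wh\Sigma$ thus all meet a compact set $L_0$.

The primitive class $\psi$ is dual to a nonseparating simple closed geodesic, whose lifts cut $\wh\Sigma$ into a bi-infinite chain of compact pieces. Let $L$ be a finite union of consecutive pieces containing $L_0$ in its interior. An essential loop disjoint from $L$ lies in one of the two complementary subsurfaces. These have geodesic boundary, so the geodesic representative of the loop lies in the same subsurface and misses $L_0$. Therefore every loop homotopic to one of our geodesics meets $L$.
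\end{proof}

Write $\Sigma$ as the union of a pair of pants $P$, a connected surface $P'$ with three boundary components, and three annuli $N_i=\R/\Z\times[0,1]$, attached to $P$ at level $0$ and to $P'$ at level $1$. Orient the circle factors $c_i$ of the annuli as the boundary of $P$. The classes of $c_1,c_2$ are part of a basis of $H_1(\Sigma;\Z)$, so there is $\psi$ taking the values $1,1,-2$ on $c_1,c_2,c_3$. Represent it by a map $a:\Sigma\to\R/\Z$ with $a(\theta,s)=\psi(c_i)\theta$ on $N_i$, and let the height $H$ be a lift of $a$. Let $b$ be the identity on $P\cup P'$, and put
$$b(\theta,s)=(\theta+n_is,s)\quad\hbox{on }N_i,\qquad\hbox{where }(n_1,n_2,n_3)=(2,2,-1).$$
This is a multitwist of infinite order. Since $n_i\psi(c_i)=2$ for each $i$, the map $a\circ b-a$ lifts to a continuous function $\lambda:\Sigma\to\R$, equal to $0$ on $P$, to $2s$ on the annuli, and to $2$ on $P'$. Hence $b$ preserves $\psi$, and it has a lift $\wh b$ with $H\circ\wh b=H+\lambda$. This lift is the identity over $P$ and equals $t^2$ over $P'$.

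A lift of $b$ to $\mathbb H^2$ which is the identity on a component of the preimage of $P$, or of $P'$, fixes the infinite limit set of that component. By Lemma \ref{fourpoints}, both $0$ and $2$ are essential speeds of $\wh b$.

\subsection{Construction of the sheared pair.}

Put $\Gamma=\pi_1S$. The group $\pi$ is a central extension of $\Gamma$ by the infinite cyclic group generated by the class $z$ of the fiber, and $\langle z\rangle$ is the center of $\pi$. We keep the notation $\psi$ for the pullback of $\psi$ to $\pi$.

\begin{lem}\label{tau}
After replacing $b$ by a positive power, there are an automorphism $\beta$ of $\pi$ lifting $b_*$ and fixing $z$, and a $\beta$-invariant homogeneous quasimorphism $\tau$ on $\pi$ with $\tau(z)=1$.
\end{lem}

\begin{proof}
If the bundle is trivial, then $\pi=\Gamma\times\Z$. We take $\beta=b_*\times{\rm id}$, and let $\tau$ be the projection to $\Z$.

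Otherwise $S=\Sigma$. Let $\Gamma$ act on the circle at infinity $\R/\Z$, and let $\wt\Gamma$ be the group of all lifts to $\R$ of its elements. It is a central extension of $\Gamma$ by the unit translation $\zeta$, with Euler number $\pm\chi(\Sigma)\ne0$. The translation number is a homogeneous quasimorphism $\tau$ on $\wt\Gamma$. The automorphism $b_*$ is conjugation by an orientation preserving homeomorphism of the circle. Conjugation by a lift of this homeomorphism is an automorphism $\beta$ of $\wt\Gamma$ which fixes $\zeta$ and preserves $\tau$.

Let $\Pi$ be the quotient of $\wt\Gamma\times\Q$ in which $\zeta$ is identified with $1\in\Q$. Extend $\beta$ to $\Pi$ by the identity on $\Q$, and put $\tau(\gamma,r)=\tau(\gamma)+r$. Since $H^2(\Gamma;\Q)$ is one dimensional and both Euler numbers are nonzero, $\pi$ embeds in $\Pi$ compatibly with the projections to $\Gamma$, with $z$ going to a nonzero rational number. Being finitely generated, $\pi$ lies in the image $\Pi_N$ of $\wt\Gamma\times\frac1N\Z$ for some $N$, and it has finite index there. The group $\Pi_N$ is $\beta$-invariant and finitely generated, so it has finitely many subgroups of this index. Hence a power of $\beta$ preserves $\pi$. It remains to restrict $\tau$ to $\pi$ and rescale it.
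\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm1}.}
Take $\beta$ and $\tau$ from Lemma \ref{tau}, and define $\alpha(\gamma)=\gamma z^{\psi(\gamma)}$. Then $\alpha$ and $\beta$ are commuting automorphisms which fix $z$ and satisfy (3.0). As $X$ is aspherical, they are induced by a sheared pair $A,B\in\E(X)$. Put $G=\langle A,B\rangle$.

If $\alpha^i\beta^j$ is inner, then it preserves $\tau$, so $i=0$. Then $j=0$ as well, because $b$ has infinite order in ${\rm Out}(\Gamma)$. Thus $G\cong\Z^2$.

When $X$ is a $3$-manifold, $A$ and $B$ are represented by PL homeomorphisms \cite{Wa}. When $S$ is a graph, $A$ is a PL homeomorphism, and $B=b\times{\rm id}_{S^1}$ is simple by the product formula for Whitehead torsion \cite{KS}. So $G$ consists of simple homotopy equivalences. Since $\alpha$ and $\beta$ commute as automorphisms, $G$ is realized on the bar construction model of $K(\pi,1)$.

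Finally, the projection $\wh X\to\wh S$ is proper and surjective on fundamental groups, and for suitable lifts it intertwines the actions of $\wh B$ and $\wh b$ on free homotopy classes of loops. Suppose that $t^{-k}\wh b^m$ is anchored by a loop $\ell$ and a set $L$. Then $t^{-k}\wh B^m$ is anchored by any loop projecting to the class of $\ell$, together with the preimage of $L$. By Subsection 4.1, $B$ has two distinct essential speeds, and Corollary \ref{obstruction} applies. \qed

\section{Commuting classes on the product of a surface and a circle.}

In this section we prove Theorem \ref{Thm2}. We use standard facts of Nielsen--Thurston theory, for which see \cite{FLP,FM}. Write $\psi=d\psi_0$ with $\psi_0$ primitive. Covers, heights and speeds will refer to $\psi_0$.

\begin{lem}\label{pA}
Let $\varphi$ be an orientation preserving homeomorphism of $\Sigma$ which preserves $\psi_0$, and which restricts to a pseudo-Anosov map on an invariant connected essential subsurface $S$. If $\psi_0$ is nonzero on $\pi_1S$, then $\varphi$ has two distinct essential speeds.
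\end{lem}

\begin{proof}
Call a point of $S$ regular if it is neither a singular point of the invariant foliations nor a boundary point. Let $x$ be a regular periodic point, with a lift $\wh x\in\wh\Sigma$ satisfying $\wh\varphi^m(\wh x)=t^k\wh x$. We first check that $k/m$ is an essential speed.

After doubling $k$ and $m$, the map $\varphi^m$ preserves each of the four half-leaves of the stable and unstable foliations at $x$. These half-leaves contain no other periodic point, so they do not run into a singularity. Their lifts at a point $\wt x\in\mathbb H^2$ over $\wh x$ therefore converge to four distinct points at infinity (see \cite{Le}). The lift of $\varphi^m$ fixing $\wt x$ fixes these four points and induces $t^{-k}\wh\varphi^m$, which is thus anchored by Lemma \ref{fourpoints}.

Fix one such point $x$, and put $F=t^{-k}\wh\varphi^m$. Choose a prime $p$ with $\psi_0(\pi_1S)\not\subset p\Z$. The preimage $S_p$ of $S$ in $\wh\Sigma/\langle t^p\rangle$ is then connected, and $F$ induces a pseudo-Anosov map $F_p$ on it. Let $R\subset S_p$ be a small rectangle of regular points, with sides along the foliations. For large $n$ the rectangle $F_p^n(R)$ is long and thin, and by minimality of the unstable foliation it crosses $tR$ from side to side. Hence $t^{-1}F_p^n$ has a fixed point in $R$. A lift $\wh y$ of this point satisfies $F^n(\wh y)=t^j\wh y$ with $j\equiv1\pmod p$. By the first part of the proof, $(kn+j)/mn$ is an essential speed. It differs from $k/m$, since $j\ne0$.
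\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm2}.}
If a diffeomorphism $b'$ in the class $b^N$ satisfies $a\circ b'=a$, then $b'\times{\rm id}$ commutes with the vertical twist defined by $a$. So (3) implies (2), and clearly (2) implies (1).

Assume (1). The classes $A_\psi$ and $b\times{\rm id}$ form a sheared pair with respect to $\psi_0$, where $\tau$ is $1/d$ times the projection $\pi_1\Sigma\times\Z\to\Z$. As at the end of Section 4, essential speeds of $b$ are essential speeds of $b\times{\rm id}$. By Corollary \ref{obstruction}, no positive power of $b$ has two essential speeds.

After passing to a power, we can represent $b$ by a diffeomorphism supported on a disjoint union of invariant connected essential subsurfaces $S_1,\dots,S_r$ of two kinds. On a subsurface of the first kind, $b$ is isotopic to a pseudo-Anosov map. A subsurface of the second kind is an annulus, not isotopic into any other $S_j$, on which $b$ is a nonzero power of the Dehn twist. We claim that $\psi_0$ vanishes on each $\pi_1S_i$.

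For the first kind this is Lemma \ref{pA}, applied to an isotopic homeomorphism. For the second kind, consider the continuous function $\lambda=H\circ\wh b-H$, which descends to $\Sigma$. On each component of the complement of $\bigcup S_i$ it is integer valued, hence constant. If the component has negative Euler characteristic, this constant is an essential speed, by Lemma \ref{fourpoints}. Let $S_i$ be an annulus with core $c$, on which $b$ twists $n\ne0$ times. The components on its two sides (which may coincide) have negative Euler characteristic, and the values of $\lambda$ on them differ by $\pm n\psi_0(c)$. So $\psi_0(c)=0$, and the claim is proved.

By the claim, $\psi$ is represented by a smooth map $a$ which is constant on each $S_i$. Then $a\circ b=a$, which gives (3). \qed

\section{Mapping tori and weakly bounded classes.}

We return to the central extension $\wh G$ of $G$ by $\langle z\rangle$, acting on $V$. The mapping torus $X$ is the quotient of $V\times\R$ by $(v,s)\sim(zv,s+1)$, and $k\in\wh G$ acts on it by $k[v,s]=[kv,s]$. In particular $z[v,s]=[v,s-1]$, so $z$ acts by a map homotopic to the identity.

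Up to a sign convention, the real cocycles in the Euler class are exactly the functions $h(kk')-h(k)-h(k')$, where $h:\wh G\to\R$ satisfies $h(zk)=h(k)+1$. So the class is weakly bounded if and only if there are a function $h:\wh G\to\R$ and constants $C_k$ such that, for all $k,k'\in\wh G$,
$$
h(zk)=h(k)+1,\qquad |h(kk')-h(k')|\le C_k. \leqno{(6.1)}
$$

\noindent{\bf Proof of Theorem \ref{Thm3}.}
Using the fixed point as the basepoint, write $\pi=\pi_1V\rtimes\langle t\rangle$, where $t$ acts on $\pi_1V$ as $z$ does. An element $k\in\wh G$ induces the automorphism $\alpha_k$ which fixes $t$ and acts on $\pi_1V$ as $k$. Thus $k\mapsto\alpha_k$ is a homomorphism, $\alpha_z$ is conjugation by $t$, and each $\alpha_k$ preserves the projection $\tau:\pi\to\Z$ with $\tau(t)=1$.

Suppose that $Y$ is a compact realization, and let $\wh G$ act on it through $G$. By Lemma \ref{lift}, each $k\in\wh G$ has an $\alpha_k$-equivariant lift $L_k:\wt Y\to\wt Y$. Two such lifts differ by a central element of $\pi$, so $L_k$ is unique. Consequently $L_{kk'}=L_kL_{k'}$ and $L_z=t$. Fix $y\in\wt Y$ and put $h(k)=\tau(\kappa(L_ky))$. Then $h(zk)=h(k)+1$, and the finiteness assertion of Lemma \ref{lift} gives the bounds in (6.1).

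Conversely, suppose that (6.1) has a solution. Keeping the constants $C_k$ fixed, let $W\subset\R^{\wh G}$ be the set of all solutions, with the product topology. The group $\wh G$ acts on $W$ by $(k\cdot h)(k')=h(k'k)$, and $z$ acts by adding the constant $1$. Write $e$ for the unit of $\wh G$. The set $W_0=\{h\in W:h(e)=0\}$ is nonempty, convex and compact, and $h\mapsto(h-h(e),h(e))$ is a homeomorphism $W\to W_0\times\R$.

Let $Y$ be the quotient of $V\times W$ by the diagonal action of $\langle z\rangle$. Then $G$ acts on $Y$, and $Y$ is homeomorphic to the compact space $X\times W_0$. The projection $u[v,h]=[v,h(e)]$ is a homotopy equivalence. For each $k\in\wh G$, the formula
$$[v,h]\mapsto[kv,\,(1-s)h(k)+s\,h(e)],\qquad 0\le s\le1,$$
is well defined, and gives a homotopy from $u\circ k$ to $k\circ u$. So $Y$ is a compact realization. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{Cor4}.}
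Polycyclic groups are of type $FP_\infty$, so some integral class in $H^2(G;\R)$ is nonzero. Let $\wh G$ be the corresponding central extension. It is polycyclic, and hence embeds in some ${\rm GL}_n(\Z)$ by the Auslander--Swan theorem \cite[Chapter 5]{Se}. Let it act diagonally on the wedge of two tori $V=T^n\vee T^n$. The mapping torus $X$ is aspherical, and $\wh G$ acts on it by PL homeomorphisms, which are simple homotopy equivalences.

The action of $\wh G$ on $H_1(V;\Z)$ is faithful. If $\alpha_k$ is conjugation by $\gamma t^m$ with $\gamma\in\pi_1V$, then $k$ acts on $H_1(V;\Z)$ as $z^m$, and so $k=z^m$. Thus $G\to\E(X)$ is injective. The case $k=e$ shows that the center of $\pi$ lies in the center of $\pi_1V=\Z^n*\Z^n$, which is trivial.

Suppose that $h$ satisfies (6.1). For each $k$, the function $k'\mapsto h(kk')-h(k')$ descends to a bounded function on $G$. Let $\mu(k)$ be its value under a left invariant mean on the amenable group $G$. Then $\mu:\wh G\to\R$ is a homomorphism with $\mu(z)=1$, so the real Euler class vanishes, contrary to our choice. By Theorem \ref{Thm3}, there is no compact realization.

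A finitely generated torsion-free nilpotent group which is not cyclic has the real cohomology of a nilpotent Lie algebra of dimension at least $2$ \cite{No}, and the second cohomology of such an algebra is nonzero \cite{Di}. So the first assertion applies to it. For torsion-free cyclic groups a compact realization exists by West's theorem, quoted in the introduction. \qed

\end{document}
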